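\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\RP{\mathbb{RP}}
\def\diff{\textnormal{Diff}}
\def\fix{\textnormal{fix}}
\def\PSL{\textnormal{PSL}}

\begin{document}

\title{Balanced words and nonsmoothable actions on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari's criterion says that near a common fixed point of a finitely generated
group of $C^1$ diffeomorphisms of the interval, an element of the commutator
subgroup moves points less far to the right than some generator or its inverse does.
We prove it by cancelling the terms of a single finite sum. The proof has no cases,
constructs no limit action, and does not use Thurston stability, which follows from it.
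\end{abstract}

\maketitle

\section{Introduction}

Calegari \cite{Calegari} found an obstruction to $C^1$ smoothability in the order
of points along an orbit, and used it to exhibit a nonsmoothable action of a free
group on the interval. This note gives a direct proof of his criterion
(Theorem~\ref{criterion}). A product of commutators determines a walk in the interval
with as many steps of each kind to the left as to the right. In logarithmic length,
steps of the same kind are almost equal, so the walk almost closes up.

\subsection{Acknowledgment}
The criterion and the examples are Calegari's. The idea of comparing everything with
the largest displacement of a generator is Thurston's \cite{Thurston}. Logarithmic
length plays the role of the Muller--Tsuboi conjugation \cite{Muller, Tsuboi},
which makes all derivatives at a fixed point equal to $1$. The decomposition of the
walk into steps is a geometric form of the fundamental formula of Fox's free
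calculus \cite{Fox}. The contribution of this note is to combine these ideas so that
the other stages of the known proofs are no longer needed.

\section{Obstructions to smoothing}

\subsection{Thurston stability and its proofs}

Write $I=[0,1]$. All actions preserve orientation, and an action on $I$ is
{\em smoothable} if some homeomorphism of $I$ conjugates it into $\diff^1_+(I)$.
Composing with $t\mapsto 1-t$ if necessary, we may take this homeomorphism to be
increasing. The classical obstruction to smoothability is algebraic.

\begin{theorem}[Thurston \cite{Thurston}]\label{stability}
Every nontrivial finitely generated subgroup of $\diff^1_+(I)$ surjects onto $\Z$.
That is, $\diff^1_+(I)$ is locally indicable.
\end{theorem}

The shortest earlier proofs we know descend from those of Reeb--Schweitzer \cite{RS}
and Schachermayer \cite{Schachermayer}; for accounts of the theorem see
\cite[\S 5.1]{Navas_book} and \cite[Appendix C]{KK}. One works near a common fixed
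point $p$, and first disposes of the case that some element has derivative
different from $1$ there. In the remaining case one shows that the displacement
$g(x)-x$ is additive in $g$ up to an error, and checks word by word that the error
is negligible beside the largest displacement of a generator. One then normalizes
and extracts a homomorphism to $\R$, using a subsequence or infinitesimals.
Calegari's proof of his criterion has the same two cases, and in the second it
quotes from Thurston's argument the convergence of rescaled actions to an action
by translations. We shall go in the opposite direction, and deduce
Theorem~\ref{stability} from the criterion.

Local indicability does not imply smoothability. There are even finitely generated
locally indicable groups with no faithful $C^1$ action on $I$ at all, as Navas
showed \cite{Navas_group} (see also \cite{BMNR}). Calegari's first example is
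abelian and does not involve the criterion. For completeness we recall it, with
essentially his argument.

\begin{example}[Calegari {\cite[Example 2.4]{Calegari}}]
Take closed intervals $I_i\subset I$, $i\in\Z$, with disjoint interiors, and
homeomorphisms $S_i$ supported in $I_i$ and fixing no interior point of $I_i$.
The products $\prod_i S_i^{f(i)}$, for $f:\Z\to\Z$, form a copy of $\Z^\Z$.
This description survives conjugation, so to rule out smoothability it is enough to
find one product that is not $C^1$. Choose $f(i)$ so that $S_i^{f(i)}$ shrinks the
middle third of $I_i$ to less than half its length. If the product were $C^1$, its
derivative would take on each $I_i$ both the value $1$ and a value below $1/2$.
Since the lengths of the $I_i$ tend to $0$, this contradicts uniform continuity.
\end{example}

\subsection{The order of an orbit near a fixed point}

Let a group $H$ with generating set $S=\{h_1,\dots,h_n\}$ act on $I$, and let
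$\fix(H)$ be the set of points fixed by all of $H$.

\begin{definition}
For $x\in I$ and $g,h\in H$, write $g<_x h$ if $g(x)<h(x)$. For $x\notin\fix(H)$,
let $s_x$ be an element of $S\cup S^{-1}$ for which $s_x(x)$ is largest.
\end{definition}

Some generator moves such an $x$, and either it or its inverse moves $x$ to the
right. Thus $s_x(x)>x$.

Call a word in $S\cup S^{-1}$ {\em balanced} if, for each $i$, the letters $h_i$ and
$h_i^{-1}$ occur in it equally often. A commutator of words is balanced, so every
element of $[H,H]$ is represented by a nonempty balanced word.

\begin{theorem}[Calegari's criterion]\label{criterion}
Suppose $H$ acts by $C^1$ diffeomorphisms. Let $p\in\fix(H)$ and $h\in[H,H]$. Then
$$h<_x s_x$$
for every $x\notin\fix(H)$ sufficiently close to $p$.
\end{theorem}

Given a sequence $p_m\to p$ in $I-\fix(H)$, write $s_{p_m}=h_{k_m}^{e_m}$. This
choice does not depend on $h$, so we recover the full statement of
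\cite[Lemma 2.7]{Calegari}: every $h\in[H,H]$ satisfies $h<_{p_m}h_{k_m}^{e_m}$ for
all large $m$.

\begin{proof}
Give a closed interval $K\subset I-\{p\}$ the length $\|K\|=\int_K dt/|t-p|$.
Each $g\in H$ preserves each side of $p$, and by a change of variables
\begin{equation}\label{length}
\|gK\|=\int_K\theta_g(t)\,\frac{dt}{|t-p|},\qquad
\theta_g(t)=g'(t)\,\frac{t-p}{g(t)-p}.
\end{equation}
As $t\to p$ we have $\theta_g(t)\to g'(p)/g'(p)=1$.

Write $h$ as a balanced word of length $\ell\ge1$, and let $w_j\in H$ be the product
of its first $j$ letters, so that $w_0=1$ and $w_\ell=h$. The interval
$J=[x,s_x(x)]$ misses $p$, has positive length, and shrinks to $p$ as $x\to p$.
So for $x$ close enough to $p$,
\begin{equation}\label{close}
|\theta_{w_j}-1|<1/\ell\quad\text{on $J$, for } j=0,\dots,\ell.
\end{equation}
Fix such an $x$. Exchanging the names of $h_i$ and $h_i^{-1}$ changes neither the
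$w_j$ nor the fact that the word is balanced, so we may assume $h_i(x)\ge x$ for
every $i$. Put $J_i=[x,h_i(x)]\subset J$.

Now walk from $x$ to $h(x)$ through the points $w_0(x),w_1(x),\dots,w_\ell(x)$.
If the $j$th letter is $h_i$, then $w_j=w_{j-1}h_i$, and the $j$th step crosses
$w_{j-1}J_i$ from left to right. If it is $h_i^{-1}$, then $w_{j-1}=w_jh_i$, and the
step crosses $w_jJ_i$ from right to left. By \eqref{length} and \eqref{close}, a step
with letter $h_i^{\pm1}$ therefore has signed length $\pm\|J_i\|$, up to an error
of less than $\|J\|/\ell$. Add up the $\ell$ steps. The terms $\pm\|J_i\|$ cancel
because the word is balanced, and only the errors remain:
$$\int_x^{h(x)}\frac{dt}{|t-p|}\;<\;\ell\cdot\frac{\|J\|}{\ell}
\;=\;\int_x^{s_x(x)}\frac{dt}{|t-p|}.$$
Hence $h(x)<s_x(x)$.
\end{proof}

\begin{remark}
Two choices account for the brevity. First, $\theta_g\to1$ whatever the value of
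$g'(p)$, so hyperbolic fixed points need no separate treatment. Second, the walk
follows the {\em initial} segments of the word, rather than the trajectory of $x$
under its letters. Every step is then an image of one of the $n$ intervals $J_i$,
so there is no need to estimate how the displacement of a generator varies along
the orbit.
\end{remark}

Thurston's theorem is now immediate.

\begin{proof}[Proof of Theorem~\ref{stability}]
Let $H\subset\diff^1_+(I)$ be nontrivial, with finite generating set $S$. If $H$
does not surject onto $\Z$, then $H/[H,H]$ has finite order $N$, and $s^N\in[H,H]$
for each $s\in S\cup S^{-1}$. The set $\fix(H)$ is closed, nonempty and not all of
$I$, so it contains a point $p$ in the closure of its complement. Applying
Theorem~\ref{criterion} to the finitely many elements $s^N$ gives some
$x\notin\fix(H)$ with $s_x^N(x)<s_x(x)$. This is impossible, since $s_x(x)>x$.
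\end{proof}

We turn to nonsmoothable actions of the free group. In \cite[Example 2.8]{Calegari}
the action comes from a cusped hyperbolic punctured torus, the generators are lifted
so as to have fixed points, and the lift of their commutator is computed.
The argument below covers that action and needs none of this geometry.

\begin{example}\label{free}
Let $\Gamma\subset\PSL(2,\R)$ be any free group of rank two. Identify $\RP^1$ with
$\R/\Z$, and let $a,b$ be any lifts to $\R$ of a pair of free generators of $\Gamma$.
A nontrivial reduced word in $a,b$ projects to a nontrivial element of $\Gamma$,
so $H=\langle a,b\rangle$ is free. In particular it is locally indicable, because
its subgroups are free. It acts faithfully on the interval $[-\infty,\infty]$, and we
claim that this action is not smoothable.

No point of $\R$ is fixed by all of $[H,H]$. Otherwise $[\Gamma,\Gamma]$ would fix a
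point of $\RP^1$, hence lie in a conjugate of the affine group, and $\Gamma$ would be
solvable. So the orbit of $0$ under $[H,H]$ is unbounded above, since a finite
supremum would be such a fixed point. Choose $h\in[H,H]$ with $h(0)>s(0)$ for all
$s\in\{a^{\pm1},b^{\pm1}\}$. As $H$ commutes with integer translations,
$$a^{\pm1}<_m h,\qquad b^{\pm1}<_m h\qquad\text{for every } m\in\Z.$$
The points $m$ lie outside $\fix(H)$ and converge to the fixed point $\infty$ as
$m\to\infty$. These facts persist under conjugation by an increasing homeomorphism,
so by Theorem~\ref{criterion} the action is not smoothable.
\end{example}

\begin{remark}
The actions in Example~\ref{free} can also be approached through crossed elements;
compare \cite[Remark 5.1.9]{Navas_book} and the observation of Bonatti, Crovisier
and Wilkinson recalled in the introduction of \cite{Navas_group}. That route does not
give the criterion, but it is quick if one wants just one example. The maps
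$t\mapsto t+2$ and $t\mapsto t/(2t+1)$ freely generate a free group \cite{Sanov}.
They send the arc $[0,\infty]$ to the disjoint subarcs $[2,\infty]$ and $[0,1/2]$.
Lift the arc to an interval $K\subset\R$, and take the lifts $a,b$ that each fix an
endpoint of $K$. Then $a$ and $b$ send every translate $K+m$ to disjoint subintervals
of itself. In a $C^1$ model, $a$ or $b$ would thus have derivative at most $1/2$
somewhere in each translate. But the fixed points of each map accumulate at
the end $+\infty$, which forces both derivatives to equal $1$ there, a contradiction.
\end{remark}

\end{document}
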